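\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Exact tail condition for depinning]{Exact tail condition for depinning\\ of a lattice interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the discrete quenched Edwards--Wilkinson model, a constant force pushes an elastic interface over $\Z^d$ through independent obstacles of random strength $\xi$. A large force is known to free the interface if $\xi$ has an exponential moment. In dimension one, no force does so if $\E\xi^2=\infty$. Dondl, Jesenko and Scheutzow asked whether the second moment is the true dividing line, and what happens in higher dimensions. We prove that the critical force is finite if and only if $\int_0^\infty\sqrt{t\,\P(\xi>t)}\,dt<\infty$ for $d=1$, $\E\xi^2\log^+\xi<\infty$ for $d=2$, and $\E\xi^2<\infty$ for $d\ge3$. We also determine the critical force up to constants for every law of $\xi$. The method adapts the level-by-level counting used for greedy lattice animals and Poisson hail.
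\end{abstract}

\maketitle

\section{Introduction}

This article determines when a driven interface in a random medium can be set free by a finite force. The interface is the graph of a function over $\Z^d$. At each point $(x,j)\in\Z^d\times\Z$ there is an obstacle of strength $\xi(x,j)$, and the strengths are i.i.d.\ copies of a finite random variable $\xi\ge0$. The interface is pushed upwards by a force $F$. Each site is also pulled by its neighbours with force $\Delta u(x)=\sum_{x'\sim x}(u(x')-u(x))$. A \emph{barrier} at force $F$ is a function $b:\Z^d\to\{0,1,2,\dots\}$ such that
\[
\Delta b(x)+F\le \xi(x,b(x))\qquad\text{for all }x\in\Z^d .
\]
By ergodicity, a barrier exists with probability $0$ or $1$. The \emph{critical force} $F_c\in[0,\infty]$ is the supremum of the forces at which this probability is $1$. The case $F_c=\infty$ is called \emph{infinite pinning} \cite{DJS}.

To see what this means for the motion, fix a Lipschitz function $\varphi:[0,1]\to[0,1]$ with $\varphi(0)=\varphi(1)=0$ and $\varphi(y_0)=1$ for some $y_0$. For $F\ge0$, the lattice quenched Edwards--Wilkinson equation is
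\begin{equation}\label{qew}
\partial_s u(x,s)=\Delta u(x,s)+F-\xi(x,\lfloor u(x,s)\rfloor)\,\varphi\big(u(x,s)-\lfloor u(x,s)\rfloor\big),
\end{equation}
with $u(\cdot,0)=0$. In a finite box with zero boundary values this system obeys the comparison principle, and its solution lies in $[0,Fs]$ and increases with $s$ and with the box. By $u$ we mean the limit of these solutions, which is the least nonnegative solution of \eqref{qew}. If $b$ is a barrier, then $u\le b+y_0$ at all times. Conversely, if $u$ stays bounded at one site, then it converges to a stationary solution, whose integer part is a barrier at force $F-2d$. So some force sends the interface to infinity exactly when $F_c<\infty$.

Pinning at small forces was established, in the continuum, in \cite{DDS}. Depinning at large forces is delicate when $\xi$ is unbounded, because the interface comes to rest on unusually strong obstacles. It has been proved under conditions of the form
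\[
\E e^{c\xi}<\infty\qquad\text{for some }c>0;
\]
see \cite{CDL,DS12} for $d=1$ and \cite{DS17} for \eqref{qew} in all dimensions. Related models are treated in \cite{BT,FI}. In the opposite direction, Dondl, Jesenko and Scheutzow \cite{DJS} proved that $F_c=\infty$ if $d=1$ and $\E\xi^2=\infty$. They left two problems open \cite[Section 4]{DJS}. One is infinite pinning for $d\ge2$. The other, which they call the main question, is whether an infinite second moment is necessary for infinite pinning.

We settle both. The answer to the second is yes for $d\ge3$ and no for $d\le2$.

\begin{thm}\label{thm1}
The critical force $F_c$ is finite if and only if
\[
\begin{cases}
\int_0^\infty\sqrt{t\,\P(\xi>t)}\,dt<\infty, & d=1,\\[2pt]
\E\,\xi^2\log^+\xi<\infty, & d=2,\\[2pt]
\E\,\xi^2<\infty, & d\ge3.
\end{cases}
\]
\end{thm}

The three cases come from one formula. Put $q(t)=\min\{1,t\,\P(\xi>t)\}$ and, for $0\le z\le1$,
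\[
\psi(z)=\sqrt z\ \ (d=1),\qquad \psi(z)=z\log(e/z)\ \ (d=2),\qquad \psi(z)=z\ \ (d\ge3).
\]
Throughout, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

\begin{thm}\label{thm2}
Let $I=\int_0^\infty\psi(q(t))\,dt$. For every law of $\xi$,
\[
cI-C\le F_c\le CI+C .
\]
\end{thm}

\begin{remark}
For $d=1$, a finite third moment is necessary for $F_c<\infty$ but is not sufficient. If $\P(\xi>t)\sim t^{-3}(\log t)^{-\beta}$, then $F_c<\infty$ exactly when $\beta>2$. If $\xi$ equals $a$ with probability $p\le1/a$ and vanishes otherwise, then $I$ is of order $a\psi(ap)$. This agrees with the physical scaling laws $a^{3/2}p^{1/2}$ for $d=1$ \cite{Fr} and $a^2p$ for $d=3$ \cite{BGK}.
\end{remark}

For $d\ge3$ the same condition also decides whether the motion is ballistic.

\begin{thm}\label{thm3}
Let $d\ge3$. If $\E\xi^2<\infty$, then the solution of \eqref{qew} satisfies
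\[
\E u(0,s)\ge\big(F-C(1+\E\xi^2)\big)s\qquad\text{for all }F,s\ge0 .
\]
If $\E\xi^2=\infty$, then for every $F$ it is almost surely bounded in time at each site.
\end{thm}

For $d\le2$ we prove escape to infinity under the exact condition of Theorem \ref{thm1}, but we do not prove positive speed.

Our plan comes from Foss, Konstantopoulos and Mountford \cite{FKM}, who replaced an exponential moment condition for the stability of Poisson hail by a power law. They wrote the workload as the value of an optimal path and bounded it by the method of greedy lattice animals \cite{CGGK,Ma}. The weights are split into dyadic levels, and the number of weights of one level that the optimizer can collect is bounded by a covering at a length scale suited to that level. We use the same scheme, with the lowest interface that the obstacles can hold as the optimizer. The new point is that the covering can be replaced by a determinant, which counts one level without paying any entropy for the others. As a result the sum over levels is sharp. For lattice animals themselves it is not, and the exact condition there was found only recently \cite{BSV}.

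We end this section with the tools used throughout. The first step is to pass to real heights.

\begin{definition}
Let $(U_x)_{x\in\Z^d}$ be i.i.d.\ uniform on $[0,1)$ and independent of the obstacles. Set $f(x,y)=\xi(x,j)$ if $y=j-U_x$ with $j\in\Z$, and $f(x,y)=0$ otherwise. The data $(U_x,\xi(x,\cdot))$ form \emph{column} $x$. Given a force $F$, which may depend on the site, the \emph{load} of $u:\Z^d\to\R$ at $x$ is
\[
\mu_u(x)=\Delta u(x)+F(x).
\]
We say that $u$ is \emph{held} at $x$ if $\mu_u(x)\le f(x,u(x))$, and that $u$ is a \emph{supersolution} on $\Lambda$ if it is held at every $x\in\Lambda$. Let $F^*$ be the supremum of the constant forces at which a nonnegative supersolution on $\Z^d$ exists almost surely.
\end{definition}

We need three elementary facts. The first two are known in physics as statistical tilt symmetry \cite{NF} and the no-passing rule \cite{Mi}.

(i) \emph{Shear.} For a fixed $h:\Z^d\to\R$, the environment $f^h(x,y)=f(x,y+h(x))$ has the law of $f$. The function $u+h$ is held at $x$ in $f$ at force $F$ if and only if $u$ is held at $x$ in $f^h$ at force $F+\Delta h$.

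(ii) \emph{Monotonicity.} If $u\le v$, $u(x)=v(x)$ and $v$ is held at $x$, then so is $u$. Hence minima of supersolutions are supersolutions. So are finite pointwise limits, because $f(x,\cdot)$ is upper semicontinuous. For finite $\Lambda$ there is therefore a least nonnegative supersolution on $\Lambda$ vanishing off $\Lambda$, which we call $u_\Lambda$. If $\xi$ is bounded, then the supersolutions on $\Lambda$ with given values off $\Lambda$ are bounded below, by the maximum principle. In that case there is also a least one without any sign constraint.

(iii) \emph{Positivity.} A least supersolution has nonnegative load at each site of $\Lambda$ where no sign constraint is active. Otherwise it could be lowered slightly at that site.

By (iii), at each site a least supersolution sits on an obstacle, sits at the constraint, or has load zero. It is thus one of countably many solutions of linear systems, which settles all questions of measurability.

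\begin{lemma}\label{round}
$F_c-2d\le F^*\le F_c+4d$.
\end{lemma}

\begin{proof}
If $b$ is a barrier at force $F$, then $b-U\ge-1$ is a supersolution at force $F-2d$, and we may shear by a constant. If $v\ge0$ is a supersolution at force $F$, let $b=\lceil v+U\rceil$. Then $0\le b-v<2$ and $f(x,v(x))\le\xi(x,b(x))$, so $b$ is a barrier at force $F-4d$.
\end{proof}

Write $\Lambda_L=\{1,\dots,L\}^d$. The next lemma is the mass balance familiar from sandpile models \cite{LMPU,ST}.

\begin{lemma}\label{balance}
Let the columns be i.i.d., and let the forces $F(x)$ be i.i.d., bounded and independent of the columns. Suppose that almost surely there is no nonnegative supersolution on $\Z^d$. Then, for each fixed $H$, the function $u=u_{\Lambda_L}$ satisfies, as $L\to\infty$,
\[
\E\#\{x\in\Lambda_L:u(x)\le H\}=o(L^d),\qquad
\E\sum_{x\in\Lambda_L}\mu_u(x)^+\le(\E F(0)+o(1))L^d .
\]
\end{lemma}

\begin{proof}
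By (ii), $u_\Lambda$ increases with $\Lambda$. If it stays bounded at $x$ as $\Lambda\uparrow\Z^d$, then it stays bounded at the neighbours of $x$, since $f(x,\cdot)$ is locally bounded. The limit would then be a nonnegative supersolution on $\Z^d$. So $u_\Lambda(0)\to\infty$ almost surely. The first claim follows because $u(x)\ge u_{x+[-R,R]^d}(x)$ whenever this cube lies in $\Lambda_L$.

For the second claim, note that $\sum_{\Lambda_L}\Delta u\le0$. The load is nonnegative where $u>0$, and it is at least $-\sup|F|$ where $u=0$. Hence $\sum\mu_u^+\le\sum F+\sup|F|\cdot\#\{u=0\}$, with all sums and counts taken over $\Lambda_L$.
\end{proof}

Finally, we replace $I$ by a sum over levels. Put
\[
z_k=q(2^k),\qquad J=\sum_{k\ge0}2^k\psi(z_k).
\]
The function $\psi$ is increasing and concave, with $\psi(0)=0$ and $\psi(1)=1$. Also $q\le2z_k$ on $[2^k,2^{k+1}]$ and $q\ge z_k/2$ on $[2^{k-1},2^k]$. Therefore
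\begin{equation}\label{IJ}
J/4\le I\le1+2J .
\end{equation}
For $d=2$ we shall also use the inequality
\begin{equation}\label{logineq}
z\log(e/z)\le z\log(e/a)+a\qquad(0\le z\le1,\ a>0),
\end{equation}
which follows from $\log(a/z)\le a/z$.

\section{Greedy interfaces}\label{greedy}

In this section $\xi$ is bounded, $F$ is constant and $\Lambda$ is finite. Let $G_\Lambda$ be the inverse of $-\Delta$ on $\Lambda$ with zero boundary values. Let $w$ be the least supersolution on $\Lambda$ that vanishes off $\Lambda$, with no sign constraint, and let $\mu\ge0$ be its load. Then
\begin{equation}\label{green}
w=G_\Lambda(F-\mu).
\end{equation}
So $w$ is greedy: among all supersolutions, it carries the largest load as weighted by the Green function. The following estimate limits how many loads of a given level it can collect. It is a first moment count of equilibria, in the spirit of the Kac--Rice computations in \cite{FLRT}.

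\begin{prop}\label{det}
Let $S\subset\Lambda$ be nonempty, and let $\Gamma_S=(G_\Lambda(x,x'))_{x,x'\in S}$. For all $t>0$,
\[
\P\big(t<\mu(x)\le2t\text{ for all }x\in S\big)\le\big(t\,\P(\xi>t)\big)^{|S|}\det\Gamma_S .
\]
\end{prop}

\begin{proof}
For $y\in\R^S$, let $w^y$ be the least supersolution on $\Lambda\setminus S$ that equals $y$ on $S$ and vanishes off $\Lambda$. Let $\Phi(y)\in\R^S$ be the vector of its loads on $S$. The random function $\Phi$ is independent of the columns in $S$.

We first check that $w=w^y$ when $y=w|_S$. By minimality $w^y\le w$, and the two functions agree on $S$. By (ii), $w^y$ is then held on $S$ as well. So it is a supersolution on $\Lambda$, and $w\le w^y$.

Let $Q=(t,2t]^S$. On the event in the statement, $w$ sits on an obstacle stronger than $t$ at each site of $S$. Hence there is $j\in\Z^S$ such that $\xi(x,j_x)>t$ for all $x\in S$ and $\Phi(j-U|_S)\in Q$. Summing over $j$ and integrating over the uniform variables $U|_S$, we bound the probability of the event by
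\begin{equation}\label{first}
\P(\xi>t)^{|S|}\int_{\R^S}\P(\Phi(y)\in Q)\,dy .
\end{equation}

Fix $y$. Extend $\Gamma_S^{-1}y$ by zero to $\Lambda$, and let $h$ be its image under $G_\Lambda$. Then $h=y$ on $S$, $h=0$ off $\Lambda$, $\Delta h=0$ on $\Lambda\setminus S$, and $\Delta h=-\Gamma_S^{-1}y$ on $S$. By (i), $w^y-h$ is the function $w^0$ for the environment $f^h$. So $\Phi(y)$ has the law of $\Phi(0)-\Gamma_S^{-1}y$. By Fubini's theorem, the integral in \eqref{first} equals
\[
\E\,\mathrm{Leb}\{y:\Phi(0)-\Gamma_S^{-1}y\in Q\}=t^{|S|}\det\Gamma_S .\qedhere
\]
\end{proof}

\begin{cor}\label{count}
Let $\Lambda=\Lambda_L$ and $N_t=\#\{x\in\Lambda:t<\mu(x)\le2t\}$. Then
\[
\E N_t\le C\psi(q(t))\,L^d .
\]
\end{cor}

\begin{proof}
The claim is trivial if $q(t)=1$, so let $z=t\,\P(\xi>t)<1$. A set of size $N_t$ has $2^{N_t}$ subsets. Summing Proposition \ref{det} over $S$, with the empty set contributing $1$, we get
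\[
\E\,2^{N_t}\le\sum_{S\subset\Lambda}z^{|S|}\det\Gamma_S=\det(\mathrm{Id}+zG_\Lambda).
\]
The eigenvalues of $G_\Lambda^{-1}$ are $\sum_{i=1}^d4\sin^2\big(\pi n_i/(2L+2)\big)\ge|n|^2/L^2$, for $n\in\Lambda_L$. By Jensen's inequality,
\[
(\log2)\,\E N_t\le\sum_{n\in\Lambda_L}\log\Big(1+\frac{zL^2}{|n|^2}\Big)\le L^d\int_{[0,1]^d}\log\Big(1+\frac z{|\theta|^2}\Big)d\theta .
\]
The region $|\theta|\le\sqrt z$ contributes at most $Cz^{d/2}$ to the integral. The rest contributes at most $Cz\int_{\sqrt z}^{\sqrt d}r^{d-3}\,dr$. Both are at most $C\psi(z)$.
\end{proof}

\begin{remark}
The last integral singles out the length scale $z^{-1/2}$. It plays the part of the level-dependent radius in the coverings of \cite{CGGK,Ma,FKM}.
\end{remark}

\section{Load bounds and depinning}

We now add up the levels and show that the obstacles cannot balance a large force.

\begin{prop}\label{upper}
$F^*\le C(1+J)$.
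\end{prop}

\begin{proof}
Suppose that $0<F<F^*$, and let $u^*$ be the least nonnegative supersolution on $\Z^d$. The variables $u^*(x)$ are finite and identically distributed. Let $\Lambda=\Lambda_L$ and $T=G_\Lambda\one$. The standard bounds on exit times of simple random walk give $0\le T\le CL^2$ and $\sum_\Lambda T\ge cL^{d+2}$.

Let $w_K$ and $\mu_K$ be the objects of Section \ref{greedy} for the strengths $\min(\xi,K)$. Truncation does not increase $q$, so Corollary \ref{count} gives
\[
\E\sum_{x\in\Lambda}\mu_K(x)\le L^d+\sum_{k\ge0}2^{k+1}\,\E N_{2^k}\le C(1+J)L^d
\]
for every $K$. By \eqref{green} and the symmetry of $G_\Lambda$,
\begin{equation}\label{volume}
\E\sum_{\Lambda}w_K=\E\sum_{\Lambda}T\,(F-\mu_K)\ge\big(cF-C(1+J)\big)L^{d+2}.
\end{equation}

On the other hand, $w_K\le FT\le CFL^2$ always. If $f(x,u^*(x))\le K$ for all $x\in\Lambda$, then $u^*\one_\Lambda$ is a supersolution on $\Lambda$ for the truncated strengths, so $w_K\le u^*$. For fixed $L$, the probability of this event tends to $1$ as $K\to\infty$. Hence
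\[
\limsup_{K\to\infty}\E\sum_\Lambda w_K\le L^d\,\E\min\{u^*(0),CFL^2\}.
\]
The right side is $o(L^{d+2})$ by dominated convergence. Comparison with \eqref{volume} gives $F\le C(1+J)$.
\end{proof}

\section{Necessity in dimension two and higher}

\begin{prop}\label{lower2}
Let $d\ge2$. If $F\ge1$ and $F>F^*$, then $J\le CF$.
\end{prop}

An interface that escapes has mean load at most $F$, by Lemma \ref{balance}. We shall show that it must pick up a definite amount of load from each level. Comparisons that alter the rule at a single site, as ours does, have been used for activated random walk \cite{ST}.

Fix $F$ as in the proposition and a positive integer $K$. We modify the model in two ways. First, each column is \emph{erased} independently with probability $1/2$, meaning that its strengths are set to $0$. The resulting environment, still called $f$, satisfies (i), and it has no nonnegative supersolution on $\Z^d$ at force $F$. Second, we use the random force
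\begin{equation}\label{noisy}
F+1+\eta_x ,
\end{equation}
where the $\eta_x$ are i.i.d.\ uniform on $[-2^{K+2},2^{K+2}]$ and independent of $f$. The noise makes a change of force at one site hard to detect. It does not create pinning, by a simple version of the embedding argument in \cite{RSZ}.

\begin{lemma}\label{noise}
Almost surely there is no nonnegative supersolution on $\Z^d$ at the force \eqref{noisy}.
\end{lemma}

\begin{proof}
Consider the force $-1-\eta_x$ with no obstacles. Its mean is negative, so the second conclusion of Lemma \ref{balance} cannot hold. By ergodicity, there is almost surely a least $h\ge0$ with $\Delta h\le1+\eta$ on $\Z^d$, and $h$ depends only on $\eta$. If $u\ge0$ is a supersolution at the force \eqref{noisy}, then $u+h\ge0$ is a supersolution at force $F$ in $f^{-h}$. This environment has the law of $f$, so the event has probability zero.
\end{proof}

For the rest of the section, loads are computed with the force \eqref{noisy}. Let $\Lambda=\Lambda_L$ and $u=u_\Lambda$. Fix a level $t=2^k$ with $0\le k\le K$. Let $r\ge0$ be the largest integer with $(2r+1)^d\le\max\{1,t/F\}$. For a site $x$ such that the cube $B=x+[-r,r]^d$ lies in $\Lambda$, put $g=G_B(x,x)$. Standard Green function estimates \cite{LL} give $G_B(x,\cdot)\le g$ and
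\begin{equation}\label{gbound}
g\ge c\quad(d\ge3),\qquad g\ge c\big(1+\log^+(t/F)\big)\quad(d=2).
\end{equation}

Let $w$ be the least nonnegative function vanishing off $\Lambda$ that is held on $\Lambda\setminus\{x\}$ and has $\mu_w(x)\le t$. Equivalently, $w$ is the function $u_\Lambda$ obtained when column $x$ is erased and $\eta_x$ is replaced by $\eta_x-t$. Define the event
\[
A_x=\Big\{\sum_{x'\in B\setminus\{x\}}\mu_w(x')^+\le16t,\quad\min_Bw\ge18tg\Big\}.
\]
Both $w$ and $A_x$ are independent of column $x$.

\begin{lemma}\label{good}
For all large $L$, we have $\sum_x\P(A_x)\ge L^d/2$, where the sum is over the sites $x$ with $B\subset\Lambda$.
\end{lemma}

\begin{proof}
Let $A'_x$ be the same event with $u$ in place of $w$. The laws of $\eta_x-t$ and $\eta_x$ are at total variation distance at most $1/8$, and column $x$ is erased with probability $1/2$. Therefore
\[
\P(A_x^c)\le\tfrac18+\P\big((A_x')^c\mid\text{column $x$ is erased}\big)\le\tfrac18+2\,\P\big((A'_x)^c\big).
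\]
We have $|B|-1\le t/F$, and the mean force is $F+1\le2F$. By Lemmas \ref{balance} and \ref{noise} and Markov's inequality,
\[
\sum_x\P\big((A_x')^c\big)\le\frac{(|B|-1)(2F+o(1))L^d}{16t}+o(L^d)\le\big(\tfrac18+o(1)\big)L^d .
\]
There are $(1-o(1))L^d$ sites in the sum, so $\sum_x\P(A_x)\ge(5/8-o(1))L^d$.
\end{proof}

\begin{lemma}\label{hole}
Suppose that $A_x$ occurs, and that column $x$ has an obstacle of strength at least $18t$ at some height $y\in[w(x)-tg,\,w(x))$. Then $\mu_u(x)>t$.
\end{lemma}

\begin{proof}
Since $w>0$ on $B$, (iii) shows that $\mu_w\ge0$ on $B$ and $\mu_w(x)=t$. Thus $\sum_B\mu_w\le17t$. Put
\[
v=w+G_B\mu_w-\tau\,G_B(x,\cdot),
\]
with $\tau$ chosen so that $v(x)=y$. Then
\[
0<\tau g=w(x)-y+(G_B\mu_w)(x)\le18tg .
\]
The function $v$ equals $w$ off $B$, and $v\ge w-18tg\ge0$ on $B$. Its load is $0$ on $B\setminus\{x\}$ and $\tau\le18t$ at $x$, so $v$ is held on $B$. By (ii), $\min(v,w)$ is a nonnegative supersolution on $\Lambda$. Hence $u(x)\le y<w(x)$. If $\mu_u(x)\le t$, the minimality of $w$ would give $w\le u$, a contradiction.
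\end{proof}

\begin{proof}[Proof of Proposition \ref{lower2}]
Consider an interval of heights of length $a$ in one column. It contains at least $a/2$ obstacle positions if $a\ge1$, and it contains one with probability $a$ if $a<1$. So, allowing for erasure, it contains an obstacle of strength at least $18t$ with probability at least $c\min\{1,a\,\P(\xi>32t)\}$. By independence and Lemmas \ref{good} and \ref{hole}, for large $L$,
\[
\E\#\{x\in\Lambda:\mu_u(x)>t\}\ge cL^d\min\{1,\,gt\,\P(\xi>32t)\}.
\]
Multiply by $t=2^k$ and sum over $k\le K$. Since $\sum_k2^k\one\{\mu_u>2^k\}\le2\mu_u^+$, Lemma \ref{balance} bounds the sum of the left sides by $(4F+o(1))L^d$. The constants do not depend on $K$, so we may let $L\to\infty$ and then $K\to\infty$.

Put $\gamma_k=1$ if $d\ge3$, and $\gamma_k=1+\log^+(2^k/F)$ if $d=2$. Using \eqref{gbound} and shifting the index by $5$, we obtain
\[
\sum_{k\ge0}2^k\min\{1,\gamma_kz_k\}\le CF .
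\]
Here the terms with $k<5$ are covered because $F\ge1$. For $d\ge3$ this is the claim. For $d=2$, apply \eqref{logineq} with $a_k=\min\{1,F^24^{-k}\}$. It gives $\psi(z_k)\le2\min\{1,\gamma_kz_k\}+a_k$, and $\sum_k2^ka_k\le CF$.
\end{proof}

\section{Necessity in dimension one and proof of Theorems \ref{thm1} and \ref{thm2}}

Let $d=1$, and return to the unmodified model with a constant force. As in \cite{DJS}, we build a supersolution from left to right. We use the levels one after another, and each level adds to the force that the lower ones can already hold.

\begin{definition}
Property $\cP(F,\sigma)$ holds if, for every $\lambda\ge0$, the following event has probability at least $1-e^{1-\lambda/\sigma}$: there is a nonnegative supersolution $w$ on $\{1,2,\dots\}$ at force $F$ with $w(0)=0$ and $w(1)\le\lambda$.
\end{definition}

Taking $w=0$ shows that $\cP(0,\sigma)$ always holds. The property becomes weaker when $F$ decreases or $\sigma$ increases.

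\begin{lemma}\label{step}
There is an absolute constant $M$, a power of $2$, with the following property. If $\cP(F,\sigma)$ holds with $\sigma\ge\max\{1,F\}$, and $t=M\sigma$, then $\cP\big(F+t\sqrt{q(t)}/336,\ t\big)$ holds.
\end{lemma}

\begin{proof}
We may assume that $q=q(t)>0$ and $M\ge16$. Put
\[
\ell=\lceil20/\sqrt q\,\rceil,\qquad\delta=\frac t{16\ell},\qquad F'=F+\delta .
\]
Then $380\le q\ell(\ell-1)\le441$, $\delta\ge t\sqrt q/336$ and $F'\le t/8$. We prove $\cP(F',t)$.

\smallskip\noindent\textbf{Bridges.}
Take two points in columns $a<b\le a+\ell$, and let $\beta$ be the slope of the chord between them. A \emph{$\lambda$-bridge} is a function on $\{a,\dots,b\}$ which joins the two points, lies on or above the chord, and is held at force $F'$ strictly between $a$ and $b$. In addition, its first increment must be at most $\beta+\lambda$ and its last increment at least $\beta-\lambda$. The existence of a bridge depends only on the columns strictly between $a$ and $b$. We claim that, for fixed endpoints and $r\ge1$,
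\begin{equation}\label{bridge}
\P(\text{there is no $(rt/16)$-bridge})\le6e^{-rM/32}.
\end{equation}
Let $h$ be the chord plus $\delta(x-a)(b-x)/2$, so that $\Delta h=-\delta$. Apply $\cP(F,\sigma)$ in $f^h$ with $\lambda=rt/32$, once to the right of $a$ and once to the left of $b$. With probability at least $1-2e^{1-rM/32}$, both supersolutions exist. Their minimum vanishes at $a$ and $b$. Adding $h$ to it gives an $(rt/16)$-bridge, because $\delta\ell/2=t/32$.

\smallskip\noindent\textbf{One block.}
We construct a path on $\{0,\dots,\ell\}$ starting at $(0,0)$, together with a number $X$, using only the columns $1,\dots,\ell-1$. They will satisfy:
\begin{itemize}
\item[(a)] the path is held at force $F'$ on $\{1,\dots,\ell-1\}$;
\item[(b)] its first increment is at most $0$, and its last is at least $X+F'$;
\item[(c)] it lies on or above a polygonal line which has the same endpoints and whose slopes are all at least $\min\{-t/4,X\}$.
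\end{itemize}

Mark the obstacles stronger than $t$ independently, in such a way that each obstacle is marked with probability $q/t$. Consider the window
\[
W=\{(x,y):1\le x\le\ell-1,\ -tx/4\le y\le-tx/8\}.
\]
In column $x$ it contains at least $tx/16$ obstacle positions, and $tx/8$ on average. So $W$ contains no marked obstacle with probability at most $e^{-380/32}\le e^{-11}$, and the expected number of marked obstacles in $W$ is at most $441/16\le28$.

Call a marked obstacle in $W$ \emph{usable} if it has two $(t/16)$-bridges: one from $(0,0)$, and one to the point of column $\ell$ reached from the obstacle along slope $t/2$. Neither bridge involves the column of the obstacle. By \eqref{bridge}, the expected number of marked obstacles in $W$ that are not usable is at most $28\cdot12e^{-M/32}$. Hence
\[
\P(\text{no usable obstacle})\le e^{-11}+336e^{-M/32}.
\]

If there is a usable obstacle, take the first one in lexicographic order, join its two bridges and set $X=t/4$. The load at the obstacle is at most
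\[
(t/2+t/16)+(t/4+t/16)+t/8=t ,
\]
so (a) holds. The first increment is at most $-t/8+t/16$ and the last is at least $7t/16$, so (b) holds. The two chords give (c).

Let $R$ be the least integer $r\ge1$ for which there is an $(rt/16)$-bridge from $(0,0)$ to $(\ell,-r\ell t/16)$. By \eqref{bridge}, $\P(R>r)\le6e^{-rM/32}$. If there is no usable obstacle, use this bridge and set $X=-Rt/4$. Its last increment is at least $-Rt/8\ge X+F'$, and (a)--(c) hold again.

Altogether,
\[
\E e^{-4X/t}\le e^{-1}+e\,\big(e^{-11}+336e^{-M/32}\big)+\sum_{r\ge2}6e^{r-(r-1)M/32}.
\]
We fix $M$ so large that the right side is at most $1$.

\smallskip\noindent\textbf{Iteration.}
Start at $(0,0)$ with $\alpha_0=\lambda$. For $i\ge1$, take the line of slope $\alpha_{i-1}$ through the current endpoint, which lies in column $(i-1)\ell$. Build a block in the environment sheared by this line, and add the line back. Let $X_i$ be the number produced by this block, and set $\alpha_i=\alpha_{i-1}+X_i$. Different blocks use different columns, so the $X_i$ are i.i.d.\ by (i).

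By (b), the load at each column $i\ell$ with $i\ge1$ is at most $0$. We thus obtain a supersolution $w$ on $\{1,2,\dots\}$ with $w(0)=0$ and $w(1)\le\lambda$. By (c), $w$ is nonnegative if $\alpha_i\ge t/4$ for all $i\ge0$. The process $e^{-4(\alpha_i-\lambda)/t}$ is a nonnegative supermartingale started at $1$. So this condition fails with probability at most $e^{1-4\lambda/t}\le e^{1-\lambda/t}$.
\end{proof}

\begin{prop}\label{lower1}
If $d=1$, then $F^*\ge cJ-C$.
\end{prop}

\begin{proof}
We first show that $\cP(F,\sigma)$ implies $F^*\ge F-1$. For a positive integer $n$, let $h(x)=((n-|x|)^+)^2/2$. Then $\Delta h\le1$ away from $0$, and $\Delta h(0)=1-2n$. Apply $\cP(F,\sigma)$ in $f^h$ with $\lambda=3\sigma$ on both half-lines. With probability at least $1-2e^{-2}$, we get a function $w\ge0$ on $\Z$ with $w(0)=0$ and $w(\pm1)\le3\sigma$ that is held in $f^h$ away from $0$. At force $F-1$, the function $w+h$ is held in $f$ away from $0$. Its load at $0$ is at most $6\sigma+F-2n$, which is negative for large $n$. So a nonnegative supersolution on $\Z$ exists with positive probability, and hence almost surely.

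Write $M=2^m$ and fix $a\in\{0,\dots,m-1\}$. Start from $\cP(0,2^a)$ and apply Lemma \ref{step} repeatedly. Its hypothesis is preserved, since the new force is at most $t$. We get
\[
F^*+1\ge\frac1{336}\sum_{i\ge1}2^{a+mi}\sqrt{z_{a+mi}} .
\]
Averaging over $a$ gives $F^*+1\ge(J-M)/(336m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{upper} gives $F^*\le C(1+J)$. The bound $F^*\ge cJ-C$ is Proposition \ref{lower1} for $d=1$. For $d\ge2$ and $F^*<\infty$, it is Proposition \ref{lower2} with $F=F^*+1$. Now use Lemma \ref{round} and \eqref{IJ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thm2}, $F_c<\infty$ if and only if $J<\infty$. If $J<\infty$, then $z_k\le\psi(z_k)\le J2^{-k}$, so $q(t)=t\,\P(\xi>t)$ for all large $t$. This gives the stated conditions for $d=1$ and $d\ge3$, and their sufficiency follows from $q(t)\le t\,\P(\xi>t)$.

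For $d=2$, the stated condition is equivalent to $\sum_kk4^k\P(\xi>2^k)<\infty$. This sum is finite if $J<\infty$, because then $\log(e/z_k)\ge ck$ for large $k$. The converse follows from \eqref{logineq} with $a=4^{-k}$.
\end{proof}

\section{Positive speed}

For $d\ge3$, let $G$ be the Green function of $-\Delta$ on $\Z^d$. Since $G(0,0)<\infty$, each level can be controlled one column at a time, and the argument then applies to the moving interface.

\begin{proof}[Proof of Theorem \ref{thm3}]
If $\E\xi^2=\infty$, then Theorem \ref{thm1} provides a barrier at every force, and $u$ is bounded in time at each site. Assume that $\E\xi^2<\infty$. We may also assume that $F\ge4d$, since $u\ge0$.

Let $v=v[\xi,U]$ be the least nonnegative solution of \eqref{qew} with $F$ replaced by
\[
F_U(x)=F-2d-\Delta U(x)\in[0,F].
\]
Then $0\le v\le u\le Fs$, and the law of $v$ is invariant under translations. Taking expectations in the integrated equation gives
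\begin{equation}\label{mean}
\E v(0,s)\ge(F-2d)s-\int_0^s\E\,\xi(0,\lfloor v(0,s')\rfloor)\,ds' .
\end{equation}

Fix a time $s$ and a level $t\ge t_0:=\max\{1,2\E\xi\}$. Let $\bar\xi$ be obtained from $\xi$ by setting to zero all strengths in column $0$ that are at most $t$. By comparison, $v\le v^+:=v[\bar\xi,U]$. For a lower bound, put
\[
h=tG(0,\cdot),\quad D=\lceil h-U\rceil,\quad U'=D-h+U,\quad\xi'(x,j)=\bar\xi(x,j-D(x)).
\]
Then $D\ge0$ and $\E D(0)=tG(0,0)$. Moreover $(\xi',U')$ has the law of $(\bar\xi,U)$. Let $v^-=v[\xi',U']-D$. Since $\Delta D-\Delta U'=-\Delta U-t\one_{\{0\}}$, the function $v^-$ solves \eqref{qew} with strengths $\bar\xi$ and force $F_U-t\one_{\{0\}}$. As $\xi\le\bar\xi+t\one_{\{0\}}$, it is a subsolution of the equation for $v$. Its finite-box approximations have initial and boundary values $-D\le0$. Comparing in each box and passing to the limit, we get $v^-\le v$.

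Both $v^-$ and $v^+$ are functions of $(\bar\xi,U)$, and
\[
\E\big[v^+(0,s)-v^-(0,s)\big]=tG(0,0).
\]
So $\lfloor v(0,s)\rfloor$ lies in a set of integers which is determined by $(\bar\xi,U)$ and has mean size at most $tG(0,0)+2$. Given $(\bar\xi,U)$, each $\xi(0,j)$ lies in $(t/2,t]$ with probability at most $\P(\xi>t/2)/\P(\xi\le t)\le2\P(\xi>t/2)$. Therefore
\[
\P\big(t/2<\xi(0,\lfloor v(0,s)\rfloor)\le t\big)\le2\big(tG(0,0)+2\big)\,\P(\xi>t/2).
\]
Multiply by $t$ and sum over the levels $t=2^it_0$, $i\ge1$. This gives
\[
\E\,\xi(0,\lfloor v(0,s)\rfloor)\le t_0+C\,\E\xi^2\le C(1+\E\xi^2)
\]
for every $s$, and \eqref{mean} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSV} J. Baslingker, D. Spivak and B. Vir\'ag, Sharp integral condition for linear growth of greedy lattice animals, arXiv:2611.24341 (2026).

\bibitem{BGK} G. Blatter, V. B. Geshkenbein and J. A. G. Koopmann, Weak to strong pinning crossover, \emph{Phys. Rev. Lett.} 92 (2004).

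\bibitem{BT} T. Bodineau and A. Teixeira, Interface motion in random media, \emph{Comm. Math. Phys.} 334 (2015).

\bibitem{CDL} J. Coville, N. Dirr and S. Luckhaus, Non-existence of positive stationary solutions for a class of semi-linear PDEs with random coefficients, \emph{Netw. Heterog. Media} 5 (2010).

\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, Greedy lattice animals I: upper bounds, \emph{Ann. Appl. Probab.} 3 (1993).

\bibitem{DDS} N. Dirr, P. W. Dondl and M. Scheutzow, Pinning of interfaces in random media, \emph{Interfaces Free Bound.} 13 (2011); arXiv:0911.4254.

\bibitem{DJS} P. Dondl, M. Jesenko and M. Scheutzow, Infinite pinning, \emph{Bull. Lond. Math. Soc.} 54 (2022); arXiv:2007.07605.

\bibitem{DS12} P. W. Dondl and M. Scheutzow, Positive speed of propagation in a semilinear parabolic interface model with unbounded random coefficients, \emph{Netw. Heterog. Media} 7 (2012); arXiv:1102.5691.

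\bibitem{DS17} P. W. Dondl and M. Scheutzow, Ballistic and sub-ballistic motion of interfaces in a field of random obstacles, \emph{Ann. Appl. Probab.} 27 (2017); arXiv:1407.7379.

\bibitem{FI} J. Fischer and J. Ingmanns, A sufficient criterion for ballistic behavior of forced geometric motions in random environment, arXiv:2611.32724 (2026).

\bibitem{FKM} S. Foss, T. Konstantopoulos and T. Mountford, Power law condition for stability of Poisson hail, arXiv:1410.0911 (2014).

\bibitem{Fr} J. Friedel, \emph{Dislocations}, Pergamon Press, 1964.

\bibitem{FLRT} Y. V. Fyodorov, P. Le Doussal, A. Rosso and C. Texier, Exponential number of equilibria and depinning threshold for a directed polymer in a random potential, \emph{Ann. Physics} 397 (2018).

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{LMPU} L. Levine, M. Murugan, Y. Peres and B. E. Ugurcan, The divisible sandpile at critical density, \emph{Ann. Henri Poincar\'e} 17 (2016).

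\bibitem{Ma} J. B. Martin, Linear growth for greedy lattice animals, \emph{Stochastic Process. Appl.} 98 (2002).

\bibitem{Mi} A. A. Middleton, Asymptotic uniqueness of the sliding state for charge-density waves, \emph{Phys. Rev. Lett.} 68 (1992).

\bibitem{NF} O. Narayan and D. S. Fisher, Threshold critical dynamics of driven interfaces in random media, \emph{Phys. Rev. B} 48 (1993).

\bibitem{RSZ} L. T. Rolla, V. Sidoravicius and O. Zindy, Universality and sharpness in activated random walks, \emph{Ann. Henri Poincar\'e} 20 (2019); arXiv:1707.06081.

\bibitem{ST} A. Stauffer and L. Taggi, Critical density of activated random walks on transitive graphs, \emph{Ann. Probab.} 46 (2018).

\end{thebibliography}

\end{document}
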